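\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lb}{\overline{\Lambda}}
\newcommand{\dw}{\partial_\omega}
\newcommand{\dww}{\partial^2_{\omega\omega}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{\textbf{Sharp Conditions for the Functional It\^o Formula\\ for Volterra Processes}}
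\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much regularity is needed in the functional It\^o formula of Viens \& Zhang \cite{VZ}. For regular kernels the formula holds for every $C^{1,2}$ functional, with no growth or moment condition. For singular kernels with Hurst index $H<\frac12$, it has been known under the hypothesis that the path derivatives vanish near the time diagonal at a rate $\alpha>\frac12-H$. Our main result removes this hypothesis for all functionals with smoothness of order $p>1/H$ in the path. The proof relies on Grothendieck's theorem. Both thresholds are exact: for each $H<\frac12$ there is a functional with $p=1/H$ and $\alpha=\frac12-H$ which does not even produce a semimartingale. As an application, we solve the path dependent Kolmogorov equation of a Volterra SDE with multiplicative noise, in the classical sense, for every $H\in(0,\frac12)$.
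\end{abstract}

\section{Introduction}

\subsection{Background and description of the results}

Consider a Volterra process with random coefficients,
\[
X_s=x_s+\int_0^s b(s;r)\,dr+\int_0^s\sigma(s;r)\,dW_r,\qquad 0\le s\le T .
\]
The basic example is the Riemann--Liouville fractional Brownian motion (fBm), for which $x=0$, $b=0$ and $\sigma(s;r)=(s-r)^{H-1/2}$. In general $X$ is not a semimartingale. Viens \& Zhang \cite{VZ} recovered a stochastic calculus by following the whole curve
\begin{equation}\label{Z}
Z_t(s):=x_s+\int_0^{t\wedge s}b(s;r)\,dr+\int_0^{t\wedge s}\sigma(s;r)\,dW_r,\qquad 0\le s\le T,
\end{equation}
which they denote by $X\otimes_t\Theta^t$. Their main theorem extends Dupire \cite{Dupire} and Cont \& Fourni\'e \cite{CF}. With $b^t:=b(\cdot\,;t)$ and $\sigma^t:=\sigma(\cdot\,;t)$, it reads
\begin{equation}\label{Ito}
du(t,Z_t)=\Big[\partial_tu+\la\dw u,b^t\ra+\tfrac12\la\dww u,(\sigma^t,\sigma^t)\ra\Big](t,Z_t)\,dt+\la\dw u(t,Z_t),\sigma^t\ra\,dW_t .
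\end{equation}

Three kinds of hypotheses appear in \cite[Theorems 3.10 and 3.17]{VZ}. First, $X$ has all moments, and the derivatives of $u$ obey polynomial growth and uniform continuity bounds. Whether these can be removed is left open in \cite[Remark 3.5]{VZ}. Second, $b,\sigma$ and their derivatives in $s$ obey pointwise bounds. Third, when $H<\frac12$ the direction $\sigma^t$ is unbounded, and $u$ must \emph{vanish diagonally}: a perturbation supported in $[t,t+\delta]$ gains a factor $\delta^\alpha$, with $\alpha>\frac12-H$.

Bonesini, Jacquier, \& Pannier \cite{BJP} allowed any growth which has all moments along $X$, and gave the diagonal condition a less restrictive bilinear form. Gasteratos \& Pannier \cite{GP} lifted equations with convolution kernels to a Hilbert space. They proved a mild It\^o formula, and a formula in semimartingale form for functionals which are assumed to have suitable derivatives in the singular direction. To our knowledge, every general version of \eqref{Ito} for singular kernels postulates the behavior of $u$ in that direction.

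The natural question is whether smoothness of $u$ is enough by itself. We answer it as follows.
\begin{itemize}
\item For regular kernels, \eqref{Ito} holds for every $u\in C^{1,2}$. For singular kernels it is enough to add a local diagonal bound with $\alpha>\frac12-H$. Moments, growth, moduli of continuity and differentiability of the kernel play no role (Theorem \ref{thm-reg}).
\item If $u$ is $C^1$ in time and $C^p$ in the path with $p>1/H$, then \eqref{Ito} holds \emph{with no diagonal condition}, under integral bounds on the kernel only (Theorem \ref{thm-main}). This is our main result. It covers every Fr\'echet smooth functional, however small $H$ is.
\item For the Riemann--Liouville fBm with $H<\frac12$, the formula holds for all functionals of smoothness $p$ and diagonal rate $\alpha$ \emph{if and only if} $p>1/H$ or $\alpha>\frac12-H$ (Theorem \ref{thm-sharp}).
\end{itemize}

Here is the idea of the main result. The singularity of $\sigma^t$ moves with $t$, and a fixed finite measure cannot follow it. So it suffices to dominate the derivatives of $u$ by measures which change slowly in time. For a quadratic functional, Grothendieck's theorem gives a single such measure. The same is true for a polynomial, because the range of $Z$ is almost surely $1$-compact in the sense of Sinha \& Karn \cite{SK}. A general $u$ is a telescoping sum of Taylor polynomials over dyadic time intervals, and the resulting series converges when $pH>1$.

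The exponent $1/H$ is familiar from pathwise calculus, see Cont \& Perkowski \cite{CP} and Bielert \cite{Bielert}. Those works expand functionals of the rough path $X$ by compensated Riemann sums of higher order. Here the higher derivatives are used only in the proof, and the conclusion is a semimartingale decomposition.

\subsection{Application to path dependent PDEs}

Formula \eqref{Ito} was designed to characterize conditional expectations through path dependent PDEs (PPDEs). Classical solutions were constructed by Wang, Yong, \& Zhang \cite{WYZ} for regular kernels, and in \cite{VZ,BJP} for models whose rough component is Gaussian. For singular kernels and state dependent noise, \cite{GP} requires $H>\frac14$ and leaves the range $H\le\frac14$ open; see also Pannier \cite{Pannier}. In Section \ref{sect-PPDE} we treat all $H\in(0,\frac12)$, for payoffs $g(X_T)$ and on the path space of \cite{VZ}. We do not consider the more general Hilbert space test functions of \cite{GP}.

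\section{Polynomial functionals}\label{sect-poly}

This section explains the mechanism in a simple setting. Let $\Omega:=C([0,T];\R^d)$, with the uniform norm $\|\cdot\|$.

\subsection{The linear and quadratic cases}

Let $d=1$ and $\sigma^t(s)=(s-t)^{H-1/2}\one_{\{s>t\}}$. For every probability measure $\mu$ on $[0,T]$, Fubini's theorem gives
\begin{equation}\label{fub}
\int_0^T\!\!\int|\sigma^t|^2\,d\mu\,dt\le\frac{T^{2H}}{2H}.
\end{equation}
Thus any bounded linear functional on $\Omega$ can be evaluated at $\sigma^t$ for almost every $t$. For quadratic functionals we use the following form of Grothendieck's theorem, see Pisier \cite[Section 2]{Pisier}.

\begin{thm}\label{thm-GT}
There is a universal constant $C$ such that, for every compact metric space $S$ and every bounded bilinear form $B$ on $C(S)$, some probability measure $\mu$ on $S$ satisfies $|B(f,g)|\le C\|B\|\,\|f\|_{L^2(\mu)}\|g\|_{L^2(\mu)}$ for all $f,g\in C(S)$.
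\end{thm}

Together with \eqref{fub}, this shows that $B(\sigma^t,\sigma^t)$ is defined for almost every $t$ and is integrable. Paths in $\R^d$ are covered by taking $S=[0,T]\times\{1,\dots,d\}$.

\subsection{Higher degrees}

In higher degree the second derivative depends on the base point, and we need one measure for a whole set of base points. For $\cS\subset\Omega$ define
\[
\nu(\cS):=\inf\Big\{\sum_{i\ge1}\|x_i\|:\ x_i\in\Omega,\ \ \cS\subset\Big\{\sum_ia_ix_i:\ |a_i|\le1\Big\}\Big\}.
\]
The sets with $\nu(\cS)<\infty$ are the relatively $1$-compact sets of \cite{SK}. We shall use four elementary properties. Elements of $\cS$ have norm at most $\nu(\cS)$. Linear contractions do not increase $\nu$. If each element of $\cS$ is a sum $\sum_k\zeta_k$ with $\zeta_k\in\cS_k\cup\{0\}$, then $\nu(\cS)\le\sum_k\nu(\cS_k)$. Finally,
\begin{equation}\label{signs}
\nu(\{\zeta_1,\dots,\zeta_N\})\le2^{-N}\sum_{\e\in\{-1,1\}^N}\Big\|\sum_j\e_j\zeta_j\Big\|,
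\end{equation}
because $\zeta_i=2^{-N}\sum_\e\e_i\sum_j\e_j\zeta_j$.

\begin{lem}\label{lem-poly}
Let $Q$ be a continuous polynomial on $\Omega$ of degree at most $m$, with $|Q|\le M$ on the ball $\{\|\eta\|\le\rho\}$, and let $\nu(\cS)<\rho$. There is a probability measure $\mu$ on $[0,T]$ such that, for all $\zeta\in\cS$ and $\eta\in\Omega$,
\[
\Big|\frac{d^q}{d\lambda^q}Q(\zeta+\lambda\eta)\Big|_{\lambda=0}\Big|\le C_{m,d}\,M\rho^{-q}\int|\eta|^q\,d\mu,\qquad q=1,2 .
\]
\end{lem}

\begin{proof}
By scaling let $M=\rho=1$. Write $Q(\eta)=\sum_{j\le m}A_j(\eta,\dots,\eta)$ with symmetric $j$-linear forms $A_j$. Restriction to lines and polarization give $\|A_j\|\le C_m$. Choose $(x_i)$ as in the definition of $\nu(\cS)$, with $\sum\|x_i\|\le1$. After expanding $\zeta=\sum a_ix_i$, the derivative of order $q$ is bounded by
\[
C_m\sum_{j=q}^m\ \sum_{i_1,\dots,i_{j-q}}\big|A_j(x_{i_1},\dots,x_{i_{j-q}},\eta,\dots,\eta)\big|,
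\]
which does not depend on $\zeta$. By the Riesz theorem if $q=1$, and by Theorem \ref{thm-GT} if $q=2$, each term is at most $\int|\eta|^qd\mu'$ for a measure $\mu'$ of mass at most $C\prod_l\|x_{i_l}\|$. The sum of all these measures, for both values of $q$, has bounded mass. It remains to normalize it.
\end{proof}

\section{Functional It\^o formula}

Let $W$ be a finite dimensional Brownian motion for a filtration $(\cF_t)$ satisfying the usual conditions, and let $x\in\Omega$. The coefficients $b(s;r),\sigma(s;r)$ are measurable for the product of the Borel field in $s$ and the progressive field, and we set them to zero for $s\le r$. They may in particular depend on the path of $X$, so weak solutions of Volterra SDEs are included. The following is in force throughout.

\begin{assum}\label{ass-Z}
For each $s$ we have $\int_0^T[|b(s;r)|+|\sigma(s;r)|^2]dr<\infty$ a.s., and the field $Z_t(s)$ in \eqref{Z} has a version which is continuous in $(t,s)$.
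\end{assum}

We always use this version. The terms of \eqref{Ito} containing $\sigma$ are summed over its columns. In the proofs we write all processes as scalars, since the general case only adds indices. The norm of $L^q(\Pb)$ is $\|\cdot\|_q$.

\subsection{The path derivatives}

Let $\overline\Omega$ be the space of c\`adl\`ag paths on $[0,T]$ with the uniform norm, and put
\begin{gather*}
\Omega_t:=C([t,T];\R^d),\qquad \Omega^0_t:=\{\eta\in\Omega:\eta=0\text{ on }[0,t]\},\\
\Lambda:=[0,T]\times\Omega,\qquad \Lb:=\{(t,\omega)\in[0,T]\times\overline\Omega:\ \omega|_{[t,T]}\in\Omega_t\}.
\end{gather*}
As in \cite{VZ}, $\partial_tu$ is the right derivative in $t$ with $\omega$ fixed, and $\dw u$, $\dww u$ are the derivatives in the directions $\eta\one_{[t,T]}$. Gateaux derivatives will suffice. Recall that a continuous function of $t$ with a continuous right derivative is of class $C^1$.

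\begin{defn}\label{def-C12}
(i) We write $u\in C^{1,2}(\Lb)$ if $u$ and $\partial_tu$ are continuous on $\Lb$, if $\dw u(t,\omega)$ and $\dww u(t,\omega)$ exist as bounded linear and bilinear forms on $\Omega_t$, and if their values at fixed $\eta_1,\eta_2\in\Omega$ are continuous on $\Lb$.

(ii) For $\alpha>0$, we write $u\in C^{1,2}_\alpha(\Lb)$ if in addition, on each compact subset of $\Lb$, there is a constant $C$ such that
\begin{equation}\label{diag}
|\la\dw u(t,\omega),\eta_1\ra|\le C\|\eta_1\|\delta_1^\alpha,\qquad
|\la\dww u(t,\omega),(\eta_1,\eta_2)\ra|\le C\|\eta_1\|\|\eta_2\|\delta_1^\alpha\delta_2^\alpha
\end{equation}
whenever $0<\delta_i\le T-t$ and $\eta_i\in\Omega_t$ is supported in $[t,t+\delta_i]$.
\end{defn}

The bilinear form of \eqref{diag} is taken from \cite{BJP}. The next class involves continuous paths only, and has no diagonal condition.

\begin{defn}\label{def-Cp}
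For $p>2$, we write $u\in C^{1,p}(\Lambda)$ if the following hold.

(i) $u$ and $\partial_tu$ are continuous on $\Lambda$. The derivatives $\dw u(t,\omega)$ and $\dww u(t,\omega)$ exist as linear and bilinear forms on $\Omega_t^0$, and for each $r$ their values at fixed $\eta_1,\eta_2\in\Omega^0_r$ are continuous on $[0,r]\times\Omega$.

(ii) For each compact $\cK\subset\Omega$ there are $C,\rho_0>0$ and an integer $m$ such that, for every $(t,\omega)\in[0,T]\times\cK$, some continuous polynomial $P_{t,\omega}$ on $\Omega^0_t$ of degree at most $m$ satisfies
\begin{equation}\label{taylor}
|u(t,\omega+\eta)-P_{t,\omega}(\eta)|\le C\|\eta\|^p,\qquad\eta\in\Omega^0_t,\ \|\eta\|\le\rho_0 .
\end{equation}
\end{defn}

By Taylor's theorem, $u\in C^{1,p}(\Lambda)$ as soon as $u$, $\partial_tu$ and the Fr\'echet derivatives in $\omega$ up to order $\lfloor p\rfloor$ are continuous on $\Lambda$ and, if $p$ is not an integer, the last one is $(p-\lfloor p\rfloor)$-H\"older in $\omega$, locally uniformly on $\Lambda$. The classes decrease as $p$ and $\alpha$ increase.

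We say that $u$ belongs to one of these classes \emph{on $[0,T_0)$} if $\chi(t)u$ does for every smooth $\chi$ with compact support in $[0,T_0)$. The theorems below then give \eqref{Ito} on $[0,T_0)$.

\subsection{The regular case and the diagonally vanishing case}

For $t<T$ and $a\ge0$ let $\|\eta\|_{t,a}:=\sup_{t<s\le T}(s-t)^a|\eta_s|$, and let $E_{t,a}$ be the completion of $\Omega_t$ in this norm. Then $E_{t,0}=\Omega_t$, where a function on $(t,T]$ is identified with its continuous extension. For $a>0$, $E_{t,a}$ consists of the continuous $\eta$ on $(t,T]$ with $(s-t)^a\eta_s\to0$ as $s\downarrow t$.

\begin{thm}\label{thm-reg}
Let either $a=0$ and $u\in C^{1,2}(\Lb)$, or $0<a<\alpha$ and $u\in C^{1,2}_\alpha(\Lb)$. Assume that, a.s., $b^t,\sigma^t\in E_{t,a}$ for almost every $t$ and
\begin{equation}\label{inta}
\int_0^T\big[\|b^t\|_{t,a}+\|\sigma^t\|_{t,a}^2\big]dt<\infty .
\end{equation}
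Then the path derivatives extend continuously to $E_{t,a}$, and \eqref{Ito} holds.
\end{thm}

\begin{proof}
\textit{Step 1.} We claim that, on each compact subset of $\Lb$,
\begin{equation}\label{weighted}
|\la\dw u(t,\omega),\eta_1\ra|\le C\|\eta_1\|_{t,a},\qquad|\la\dww u(t,\omega),(\eta_1,\eta_2)\ra|\le C\|\eta_1\|_{t,a}\|\eta_2\|_{t,a}.
\end{equation}
For $a=0$ this is the uniform boundedness principle. For $a>0$, put $\delta_k:=2^{-k}(T-t)$ and take a continuous partition of unity $(\chi_k)_{k\ge0}$ on $(t,T]$, with $\chi_k$ supported in $[t+\delta_{k+2},t+\delta_k]$. Split $\eta\in\Omega_t$ into the pieces $\chi_k\eta$, $k<n$, and a remainder supported in $[t,t+\delta_n]$. Since
\[
\sum_{k<n}\|\chi_k\eta\|\delta_k^\alpha+\|\eta\|\delta_n^\alpha\le C\|\eta\|_{t,a}\sum_k\delta_k^{\alpha-a}+\|\eta\|\delta_n^\alpha,
\]
we get \eqref{weighted} by applying \eqref{diag} to the pieces and letting $n\to\infty$.

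\textit{Step 2.} Let $s_j:=(jT/n)\wedge T$, and let $\phi_0,\dots,\phi_n$ be the piecewise linear hat functions of this grid. Define
\[
M^j_t:=Z_t(s_{j+1}),\qquad Z^n_t(s):=\sum_j\phi_j(s)M^j_{t\wedge s},\qquad R_n\eta:=\sum_j\eta(s_{j+1})\phi_j .
\]
We show that \eqref{Ito} holds for $Z^n$, with the directions $R_nb^t$ and $R_n\sigma^t$. The argument is that of \cite{Dupire,CF}, applied to the finite dimensional It\^o process $M$.

Take a partition $(t_i)$ of the time interval, let $\bar M:=M_{t_i}$ on $[t_i,t_{i+1})$, and put $z_i(s):=\sum_j\phi_j(s)\bar M^j_{t_i\wedge s}$. With $\Delta_iM:=M_{t_{i+1}}-M_{t_i}$ we have $z_{i+1}-z_i=\one_{[t_{i+1},T]}\sum_j\phi_j\Delta_iM^j$. Hence, for some $\tilde z_i$ between $z_i$ and $z_{i+1}$,
\begin{align*}
u(t_{i+1},z_{i+1})-u(t_i,z_i)={}&\int_{t_i}^{t_{i+1}}\partial_tu(t,z_i)\,dt+\sum_j\la\dw u(t_{i+1},z_i),\phi_j\ra\Delta_iM^j\\
&+\frac12\sum_{j,l}\la\dww u(t_{i+1},\tilde z_i),(\phi_j,\phi_l)\ra\Delta_iM^j\Delta_iM^l .
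\end{align*}
The coefficients are finitely many continuous functions on $\Lb$. As the mesh tends to zero, their arguments approach the compact curve $(t,Z^n_t)$ uniformly, so the coefficients converge uniformly. Since $z_i$ is $\cF_{t_i}$-measurable, the three sums over $i$ converge in probability to integrals against $dt$, $dM^j$ and $d\la M^j,M^l\ra$. This is the claimed formula.

\textit{Step 3.} By continuity of $Z$ we have $\sup_t\|Z^n_t-Z_t\|\to0$. So the points $(t,Z^n_t)$ and $(t,Z_t)$ form a compact set, on which \eqref{weighted} holds with a finite random constant. Since $s_{j+1}\ge s$ whenever $\phi_j(s)>0$, the operator $R_n$ is a contraction of $E_{t,a}$. It converges strongly to the identity on $\Omega_t$, hence on $E_{t,a}$. The integrands of Step 2 therefore converge to those of \eqref{Ito} for almost every $t$. By \eqref{inta} and dominated convergence, the drift converges in $L^1(dt)$ and the stochastic integrand in $L^2(dt)$, a.s. This proves \eqref{Ito}.
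\end{proof}

\subsection{The singular case without a diagonal condition}

We now impose only integral bounds on the coefficients.

\begin{assum}\label{ass-H}
There are $H\in(0,\frac12]$ and a finite random variable $\Gamma$ such that, a.s., for all $s,s'$ and all intervals $I\subset[0,T]$,
\begin{gather*}
\|b(s;\cdot)\|_{L^1(I)}+\|\sigma(s;\cdot)\|_{L^2(I)}\le\Gamma|I|^H,\\
\|b(s;\cdot)-b(s';\cdot)\|_{L^1(0,T)}+\|\sigma(s;\cdot)-\sigma(s';\cdot)\|_{L^2(0,T)}\le\Gamma|s-s'|^H .
\end{gather*}
\end{assum}

\begin{thm}\label{thm-main}
Let Assumption \ref{ass-H} hold and let $u\in C^{1,p}(\Lambda)$ with $p>1/H$. Then, a.s., there are finite measures $\mu^1_t,\mu^2_t$ on $(t,T]$, $0\le t<T$, such that
\begin{equation}\label{dom}
|\la\dw u(t,Z_t),\eta\ra|\le\int|\eta|\,d\mu^1_t,\qquad|\la\dww u(t,Z_t),(\eta,\eta)\ra|\le\int|\eta|^2d\mu^2_t
\end{equation}
for all $\eta\in\Omega^0_t$, and
\begin{equation}\label{intmu}
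\int_0^T\Big[\int|b^t|\,d\mu^1_t+\Big(\int|\sigma^t|\,d\mu^1_t\Big)^2+\int|\sigma^t|^2d\mu^2_t\Big]dt<\infty .
\end{equation}
The derivatives thus extend continuously to $L^1(\mu^1_t)$ and $L^2(\mu^2_t)$ respectively, and with these extensions \eqref{Ito} holds.
\end{thm}

The values of the extensions do not depend on the choice of measures. Indeed, a direction which is admissible for both $\mu$ and $\mu'$ can be approximated by elements of $\Omega^0_t$ in $L^q(\mu+\mu')$.

\begin{rem}
(i) In \cite{VZ} it is assumed that $|\varphi(s;r)|+(s-r)|\partial_s\varphi(s;r)|\le\Gamma(s-r)^{H-1/2}$ for $\varphi=b,\sigma$, or in the regular case that $|\varphi|+|\partial_s\varphi|\le\Gamma$, with $\Gamma=C(1+\|X\|^\kappa)$. Either bound implies Assumption \ref{ass-H}, and hence Assumption \ref{ass-Z} by Lemma \ref{lem-range} below. Theorem \ref{thm-reg} then applies with $\frac12-H<a<\alpha$, or with $a=0$. The truncated directions of \cite{VZ} converge in $E_{t,a}$, so the terms of \eqref{Ito} have the same meaning. Their second order diagonal bound, in terms of $\||\eta_1||\eta_2|\|$, implies ours: if $\delta_1\le\delta_2$, it allows one to cut off $\eta_2$ outside $[t,t+2\delta_1]$. Thus Theorem \ref{thm-reg} contains both formulae of \cite{VZ}, and likewise that of \cite{BJP}.

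(ii) The kernel $K$ of the standard fBm is also singular at $r=0$, see Nualart \cite[Chapter 5]{Nualart}. For $H<\frac12$ one has $|K(s,r)|\le C[(s-r)^{H-1/2}+r^{H-1/2}]$, and Assumption \ref{ass-H} holds. For $H>\frac12$ the kernel is continuous in $s$ and $|K(s,r)|\le Cr^{1/2-H}$, so Theorem \ref{thm-reg} applies with $a=0$.
\end{rem}

The proof needs two preliminary results. A \emph{dyadic interval} of generation $n$ is an interval $I=[t_I,t_I+2^{-n}T)\subset[0,T)$ with $t_I\in2^{-n}T\mathbb{Z}$. The first result is probabilistic and is proved in the Appendix.

\begin{lem}\label{lem-range}
Assumption \ref{ass-H} implies Assumption \ref{ass-Z}. Moreover, for each $\gamma\in(0,H)$ there is a finite random variable $R$ such that, a.s., $z=Z$ satisfies
\begin{equation}\label{range}
\nu\big(\{z_t-z_{t_I}:t\in I\}\big)<R|I|^\gamma\qquad\text{for all dyadic intervals }I .
\end{equation}
\end{lem}

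The second result is deterministic.

\begin{prop}\label{prop-dom}
Let $p>2$, $\gamma:=1/p$, $u\in C^{1,p}(\Lambda)$, and let $\cK\subset\Omega$ be compact. Let $z:[0,T]\to\cK$ satisfy \eqref{range}, and $z_{t'}-z_t\in\Omega^0_t$ for $t\le t'$. Then there are probability measures $\mu_I$ on $[0,T]$, indexed by the dyadic intervals, such that \eqref{dom} holds at $(t,z_t)$ for all $t<T$ with
\begin{equation}\label{mu}
\mu^q_t:=C\sum_{I\ni t}|I|^{1-q\gamma}\mu_I\big|_{(t,T]},\qquad q=1,2 .
\end{equation}
The constant $C$ depends only on $u,p,\cK,R,T$ and $d$.
\end{prop}

\begin{proof}
Decrease $\rho_0$ in Definition \ref{def-Cp} so that $u$ and $\partial_tu$ are bounded on the closed $\rho_0$-neighborhood of $[0,T]\times\cK$. Put $\rho_I:=R|I|^\gamma$ and $P_I:=P_{t_I,z_{t_I}}$. We only use generations $n\ge n_0$, where $n_0$ is chosen so that $3\rho_I\le\rho_0$. The other measures $\mu_I$ are arbitrary. Moving the time from $t$ to $t_I$ and applying \eqref{taylor}, we obtain
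\begin{equation}\label{approx}
|u(t,z_t+\eta)-P_I(z_t-z_{t_I}+\eta)|\le C|I|,\qquad t\in I,\ \eta\in\Omega^0_t,\ \|\eta\|\le2\rho_I .
\end{equation}

In generation $n_0$ let $Q_I:=P_I$. For a later interval $I$ with parent $J$, let
\[
Q_I(\eta):=P_I(\eta)-P_J(z_{t_I}-z_{t_J}+\eta),\qquad\eta\in\Omega^0_{t_I}.
\]
Then $|Q_I(\eta)|\le C|I|$ for $\|\eta\|\le2\rho_I$. This follows from \eqref{approx} at $t=t_I$, applied to both $I$ and $J$, and in generation $n_0$ from \eqref{approx} and the bound on $u$. We extend $Q_I$ to $\Omega$ through the projection $\omega\mapsto\omega-\omega_{\cdot\wedge t_I}$, whose norm is at most $2$. Lemma \ref{lem-poly} and \eqref{range} give a probability measure $\mu_I$ such that
\begin{equation}\label{QI}
\Big|\frac{d^q}{d\lambda^q}Q_I(z_t-z_{t_I}+\lambda\eta)\Big|_{\lambda=0}\Big|\le C|I|^{1-q\gamma}\int|\eta|^qd\mu_I,\qquad t\in I,\ q=1,2 .
\end{equation}

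Fix $t<T$ and $\eta\in\Omega^0_t$ with $\|\eta\|=1$. Let $I_n$ be the interval of generation $n$ containing $t$, write $\rho_n:=\rho_{I_n}$, and set
\[
f(\lambda):=u(t,z_t+\lambda\eta),\qquad f_n(\lambda):=P_{I_n}(z_t-z_{t_{I_n}}+\lambda\eta)=\sum_{k=n_0}^nQ_{I_k}(z_t-z_{t_{I_k}}+\lambda\eta).
\]
By \eqref{approx}, $|f-f_n|\le C\rho_n^p=o(\rho_n^2)$ on $[-\rho_n,\rho_n]$. Since $f$ is $C^2$, the polynomial $f_n(\lambda)-f(0)-f'(0)\lambda-\frac12f''(0)\lambda^2$ is also $o(\rho_n^2)$ there. Its degree is bounded, so its first two derivatives at $0$ tend to zero. Thus $f^{(q)}(0)=\lim_nf_n^{(q)}(0)$ for $q=1,2$, and we conclude by summing \eqref{QI}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
With $s_j,\phi_j$ as before and $s_{-1}:=0$, introduce the delayed interpolation
\[
\Pi_n\omega:=\sum_{i=0}^n\omega(s_{i-1})\phi_i .
\]
It is a contraction of $\Omega$, and it maps every function vanishing on $[0,t]$ into $\Omega^0_t$. Put $Z^n_t:=\Pi_nZ_t$ and $\varphi_n(\cdot\,;t)=\varphi^t_n:=\Pi_n\varphi^t$ for $\varphi=b,\sigma$. The index $n=\infty$ refers to $Z,b,\sigma$ themselves. Constants in this proof are finite random variables which do not depend on $n$.

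\textit{Step 1.} Formula \eqref{Ito} holds for $(Z^n,b_n,\sigma_n)$ when $n<\infty$. Indeed, for $t\in[s_j,s_{j+1}]$ the coefficients $Z_t(s_{i-1})$ with $i\le j+1$ are constant and $\cF_{s_j}$-measurable. The others are It\^o processes, and they multiply functions $\phi_i\in\Omega^0_{s_{j+1}}$. By Definition \ref{def-Cp}(i), the classical It\^o formula applies on this interval, conditionally on $\cF_{s_j}$.

\textit{Step 2.} Fix $\gamma:=1/p<\beta<H$. Since $\sup_t\|Z^n_t-Z_t\|\to0$, the set $\cK:=\{Z^n_t:t\le T,\ n\le\infty\}$ is compact. By Lemma \ref{lem-range}, all the curves $Z^n$ satisfy \eqref{range} with the same $R$. Proposition \ref{prop-dom} gives measures $\mu^{q,n}_t$ of the form \eqref{mu}, with a common constant. As $\gamma<\frac12$, their masses are uniformly bounded. Also $\mu^{1,n}_t\le C\mu^{2,n}_t$.

For a Borel function $\psi(s;t)$ define
\[
[\psi]_q:=\sup_{s,I}|I|^{-\beta}\|\psi(s;\cdot)\|_{L^q(I)} .
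\]
Each measure $\mu_I$ is fixed while $t$ runs through $I$. So Fubini's theorem gives the key estimate
\begin{equation}\label{key}
\int_0^T\!\!\int|\psi(s;t)|^q\,\mu^{q,n}_t(ds)\,dt\le C[\psi]_q^q\sum_I|I|^{1+q(\beta-\gamma)}\le C[\psi]_q^q,\qquad q=1,2 .
\end{equation}
By the Cauchy--Schwarz inequality it follows that also
\begin{equation}\label{key2}
\int_0^T\Big(\int|\psi(s;t)|\,\mu^{1,n}_t(ds)\Big)^2dt\le C[\psi]_2^2 .
\end{equation}
Taking $n=\infty$ proves \eqref{dom} and \eqref{intmu}.

\textit{Step 3.} The function $\varphi_n(s;\cdot)$ is a convex combination of functions $\varphi(s';\cdot)$ with $|s-s'|\le2T/n$. Hence Assumption \ref{ass-H} gives
\begin{equation}\label{kerconv}
[b_n-b]_1+[\sigma_n-\sigma]_2\le C\sup_I|I|^{-\beta}\big(|I|\wedge n^{-1}\big)^H\le Cn^{\beta-H}.
\end{equation}
For $n,k\le\infty$ let $B^{n,k}_t:=\la\dww u(t,Z^n_t),(\sigma^t_k,\sigma^t_k)\ra$. The second derivative is symmetric, so polarization and \eqref{key} yield
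\[
\int_0^T|B^{n,n}_t-B^{n,k}_t|\,dt\le C[\sigma_n-\sigma_k]_2\,[\sigma_n+\sigma_k]_2 .
\]
For fixed $k<\infty$ we have $B^{n,k}_t\to B^{\infty,k}_t$ as $n\to\infty$, by Definition \ref{def-Cp}(i). This convergence is dominated by $C\|\sigma^t_k\|^2$, which is integrable. Letting first $n$ and then $k$ tend to infinity, we see from \eqref{kerconv} that $B^{n,n}\to B^{\infty,\infty}$ in $L^1(dt)$, a.s.

In the same way, \eqref{key} with $q=1$ shows that $\la\dw u(t,Z^n_t),b^t_n\ra$ converges in $L^1(dt)$, and \eqref{key2} shows that $\la\dw u(t,Z^n_t),\sigma^t_n\ra$ converges in $L^2(dt)$, to the corresponding terms of \eqref{Ito}. In particular these terms have progressive versions, and the stochastic integrals converge uniformly in probability. Finally $u(t,Z^n_t)$ and $\partial_tu(t,Z^n_t)$ converge uniformly. We may thus pass to the limit in Step 1.
\end{proof}

\subsection{Sharpness of both thresholds}

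Here $d=1$, $x=0$, $b=0$ and $\sigma^t=K^t:=K(\cdot-t)$, where $K(y):=y^{H-1/2}\one_{\{y>0\}}$. By Theorems \ref{thm-reg} and \ref{thm-main}, \eqref{Ito} holds if $\alpha>\frac12-H$ or $p>1/H$. One example rules out all other pairs $(p,\alpha)$. We write $D^k$ for Fr\'echet derivatives in the whole path $\omega\in\overline\Omega$.

\begin{thm}\label{thm-sharp}
Let $0<H<\frac12$, $p:=1/H$, $m:=\lfloor p\rfloor$ and $\alpha:=\frac12-H$. There exists $u\in C^{1,2}_\alpha(\Lb)$, with restriction in $C^{1,p}(\Lambda)$, such that $u(t,Z_t)$ is not a semimartingale. Moreover, $u,\partial_tu,Du,\dots,D^mu$ are bounded and uniformly continuous, and $D^mu$ is $(p-m)$-H\"older in $\omega$ if $p>m$.
\end{thm}

\begin{proof}
By scaling let $T=1$. Let $\cA$ be the algebra of functionals $f(t,\int h_1\omega\,ds,\dots,\int h_k\omega\,ds)$ on $[0,1]\times\overline\Omega$, with $f\in C_b^\infty$ and bounded $h_i$. Theorem \ref{thm-reg} applies to each of them. We equip $\cA$ with the norm given by the sum of the uniform norms of $u,\partial_tu,Du,\dots,D^mu$, the H\"older constant of $D^mu$ if $p>m$, and the best global constant in \eqref{diag}. Its completion $\cB$ is a Banach space of functionals which have all the stated regularity. We shall construct a bounded family in $\cB$ with unbounded drifts.

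The family is indexed by a large multiple $L$ of $4$. Constants $c,C$ do not depend on $L$ or on the scales $\delta$ below. Fix $\theta\in C_c^\infty(-2,2)$ and $\chi\in C_c^\infty(0,1)$ with values in $[0,1]$, such that $\theta=1$ on $[-1,1]$ and $\chi=1$ on $[\frac14,\frac34]$.

\textit{Step 1. One scale.} For $y\in\R^L$ put
\[
Q(y):=\sum_{j=0}^{L-1}(-1)^jy_j^2,\quad\Psi_l(y):=\theta\big(lL^{-3/4}Q(y)\big)\,\theta\big(lL^{-2}|y|^2\big),\quad F:=Q\Psi_1,\quad G:=1-\Psi_4 .
\]
Then $|F|\le2L^{3/4}$, and $F=Q$ near every point where $G<1$. For some $A=A(m)$, the derivatives of $F$ of orders $0,\dots,m+1$ are bounded by $L^A$, as multilinear forms for the maximum norm.

Let $\delta>0$ be such that $w:=3L\delta$ is the inverse of an integer. For $0\le i<1/w$ and $0\le j<L$, set
\[
s_{ij}:=iw+3j\delta,\qquad\xi_{ij}(\omega):=\delta^{-1-H}\int_{s_{ij}}^{s_{ij}+\delta}(\omega_s-\omega_{s+\delta})\,ds,\qquad\xi_i:=(\xi_{ij})_j .
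\]
With $\chi_i(t):=\chi(t/w-i)$, define two elements of $\cA$ by
\[
v(t,\omega):=L^{-A}\delta\sum_i\chi_i(t)F(\xi_i(\omega)),\qquad e(t,\omega):=\sum_i\chi_i(t)G(\xi_i(\omega)).
\]
At each time at most one term is nonzero. We have $|\xi_{ij}(\eta)|\le2|\eta|_\delta$, where $|\eta|_\delta:=\delta^{-H}\min(\|\eta\|,\delta^{-1}\|\eta\|_{L^1})$. Moreover
\[
\xi_{ij}(K^t)=\delta^{-1/2}\kappa\Big(\frac{s_{ij}-t}{\delta}\Big),\qquad\kappa(y):=\int_0^1[K(y+r)-K(y+r+1)]\,dr .
\]
The function $\kappa$ is continuous, vanishes for $y\le-2$, is positive and strictly decreasing for $y\ge0$, and is $O(y^{H-3/2})$ at infinity. Consequently
\begin{gather}
|D^kv(\eta_1,\dots,\eta_k)|\le C\delta\prod_{l=1}^k|\eta_l|_\delta,\qquad0\le k\le m+1,\label{v1}\\
|\partial_tv|\le CL^{-A-1/4},\qquad|Dv(K^t)|\le C\delta^{1/2},\qquad\|D^mv\|\le Ce\ \text{ if }p=m .\label{v2}
\end{gather}
The last bound holds because $p=m$ forces $m\ge3$, and then $D^mF=0$ where $G<1$.

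\textit{Step 2. The drift at one scale.} Fix $t$ and $i$. The variables $\xi_{ij}(Z_t)=\int_0^t\xi_{ij}(K^r)dW_r$ are jointly Gaussian and centered. Their variances are $\int_{(s_{ij}-t)/\delta}^{s_{ij}/\delta}\kappa^2$, a difference of two bounded monotone sequences in $j$. So the alternating sum $\E[Q(\xi_i(Z_t))]$ is bounded. The absolute row sums of their covariance matrix are at most $\|\kappa\|_{L^1}\sup_y\sum_{j\in\mathbb Z}|\kappa(y+3j)|<\infty$. So the variance of $Q(\xi_i(Z_t))$ is at most $CL$. By the equivalence of moments of Gaussian polynomials of degree two \cite[Chapter 1]{Nualart},
\[
\|Q(\xi_i(Z_t))\|_q\le C_qL^{1/2},\qquad\big\||\xi_i(Z_t)|^2\big\|_q\le C_qL .
\]
Markov's inequality now gives
\begin{equation}\label{rare}
\Pb\big(e(t,Z_t)\ne0\big)\le C_qL^{-q}\qquad\text{for every }q\ge1 .
\end{equation}

When $e(t,Z_t)=0$, the second order term is deterministic:
\[
\tfrac12D^2v(t,Z_t)(K^t,K^t)=a(t):=L^{-A}\sum_i\chi_i(t)\sum_j(-1)^j\kappa^2\Big(\frac{s_{ij}-t}\delta\Big).
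\]
For $t\in[s_{ij}-\delta,s_{ij}]$, the terms of the inner sum with index less than $j$ vanish. The remaining ones alternate in sign and decrease in modulus, so the inner sum has modulus at least $\kappa^2(1)-\kappa^2(3)>0$. The times of this kind with $\chi_i(t)=1$ have total measure at least $\frac16$. Therefore
\begin{equation}\label{a}
|a|\le CL^{-A},\qquad\int_0^1a^2\,dt\ge cL^{-2A}.
\end{equation}

\textit{Step 3. Many scales.} Let $N:=\lceil L^{2A+1/4}\rceil$ and $\e\in\{-1,1\}^N$. We choose scales $\delta_1,\dots,\delta_N$ inductively, with $\delta_n\le\delta_{n-1}/2$, and write $v_n,e_n,a_n$ for the corresponding objects. Starting from $S_0=R_0=0$, define in $\cA$
\[
\vartheta_n:=\theta(S_{n-1})\theta(R_{n-1}),\quad S_n:=\sum_{k\le n}\e_k\vartheta_k\partial_tv_k,\quad R_n:=\sum_{k\le n}\vartheta_ke_k,\quad U:=\sum_{n\le N}\e_n\vartheta_nv_n .
\]
The sequences $S_n,R_n$ have bounded increments, and they stop changing once one of them reaches modulus $2$. Hence $|S_N|+R_N\le C$ everywhere.

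The functional $\vartheta_n$ does not depend on $\delta_n$, and $\|\eta\|_{L^1}\le\delta^H|\eta|_\delta$. So we can take $\delta_n$ so small that the following hold for every choice of signs.
\begin{itemize}
\item[(a)] $|D^k\vartheta_n(\eta_1,\dots,\eta_k)|\le\prod_l|\eta_l|_{\delta_n}$ for $1\le k\le m+1$. Thus $\vartheta_nv_n$ also satisfies \eqref{v1}.
\item[(b)] In the Leibniz expansions of $\partial_t(\vartheta_nv_n)$, $D^m(\vartheta_nv_n)$, $D(\vartheta_nv_n)(K^t)$ and $D^2(\vartheta_nv_n)(K^t,K^t)$, the terms in which $\vartheta_n$ is differentiated have total size at most $1/N$.
\end{itemize}
For (b), note that each such term has a factor $D^kv_n$ with $k<m$, or a factor $Dv_n(K^t)$. These tend to zero uniformly with $\delta_n$.

We check that $\|U\|_\cB\le C$. By (b), $|\partial_tU|\le|S_N|+1$. By (a), $\|D^kU\|\le C\sum_n\delta_n^{1-kH}\le C$ for $k<p$. If $p=m$, then $\|D^mU\|\le CR_N+1$ by \eqref{v2} and (b). If $p>m$ and $\rho=\|\omega-\omega'\|$, then
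\[
\|D^mU(t,\omega)-D^mU(t,\omega')\|\le C\sum_n\delta_n^{(p-m)H}\min(1,\rho\delta_n^{-H})\le C\rho^{p-m}.
\]
Finally, if $\|\eta_l\|\le1$ and $\eta_l$ is supported in an interval of length $r_l\le 1$, then
\begin{gather*}
|DU(\eta_1)|\le C\sum_n\delta_n^{1-H}\min\Big(1,\frac{r_1}{\delta_n}\Big)\le Cr_1^{\alpha},\\
|D^2U(\eta_1,\eta_2)|\le C\sum_n\delta_n^{2\alpha}\min\Big(1,\frac{r_1r_2}{\delta_n^2}\Big)\le C(r_1r_2)^\alpha .
\end{gather*}

\textit{Step 4. The drift of $U$ is large.} Write $dU(t,Z_t)=\mathsf b_t\,dt+\mathsf s_t\,dW_t$. By \eqref{v2} and (b), $|\mathsf s_t|\le C$. Let the signs be uniformly distributed, and work under the product of their law, $dt$ and $\Pb$.

By \eqref{rare}, all $e_n(t,Z_t)$ vanish with probability tending to one as $L\to\infty$, since $N$ is polynomial in $L$. By \eqref{v2} and Kolmogorov's maximal inequality, $\max_n|\sum_{k\le n}\e_k\partial_tv_k(t,Z_t)|\le1$ with probability at least $1-CL^{-1/4}$. When both events occur, induction gives $\vartheta_n(t,Z_t)=1$ for all $n$, and therefore
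\[
\Big|\mathsf b_t-\sum_n\e_na_n(t)\Big|\le C .
\]
By \eqref{a}, the sum here has second moment at least $cL^{1/4}$ and fourth moment at most $CL^{1/2}$. The Paley--Zygmund inequality shows that, for large $L$, $|\mathsf b_t|\ge cL^{1/8}$ with probability at least $c$. By Fubini's theorem we can fix the signs so that, with a smaller $c>0$,
\begin{equation}\label{large}
\Pb\Big(\int_0^1|\mathsf b_t|\,dt\ge cL^{1/8}\Big)\ge c .
\end{equation}

\textit{Step 5.} Suppose that $u(t,Z_t)$ is a semimartingale for every $u\in\cB$. For each elementary predictable $h$ with $|h|\le1$, the map $J_hu:=\int_0^1h_t\,du(t,Z_t)$ is linear and continuous from $\cB$ to $L^0(\Pb)$. For each $u$, the family $(J_hu)_h$ is bounded in probability. By the Banach--Steinhaus theorem for maps into a topological vector space \cite[Chapter 2]{Rudin}, it is bounded in probability uniformly over bounded sets of $u$. By approximation this remains true for all predictable $h$ with $|h|\le1$. Now take $u=U$ and $h=\operatorname{sign}\mathsf b$. The martingale part of $J_hU$ is bounded in $L^2(\Pb)$, so \eqref{large} gives a contradiction as $L\to\infty$.
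\end{proof}

\section{The path dependent PDE for all Hurst indices}\label{sect-PPDE}

Let $0<H<\frac12$, and let $K\in C^1((0,\infty);\R^{d\times d})$ satisfy $|K(y)|+y|K'(y)|\le Cy^{H-1/2}$ on $(0,T+1]$. Let $\bar b,\bar\sigma,g$ be $C^2$ functions on $\R^d$ with bounded first and second derivatives. For $(t,\omega)\in\Lb$ consider
\begin{equation}\label{SVE}
X_s=\omega_s+\int_t^sK(s-r)\big[\bar b(X_r)\,dr+\bar\sigma(X_r)\,dW_r\big],\qquad u(t,\omega):=\E[g(X_T)] .
\end{equation}
With $K^t:=K(\cdot-t)$, the associated operator is
\[
\cL u(t,\omega):=\la\dw u(t,\omega),K^t\bar b(\omega_t)\ra+\tfrac12\la\dww u(t,\omega),(K^t\bar\sigma(\omega_t),K^t\bar\sigma(\omega_t))\ra .
\]
We also put $k(y):=y^{2H-1}$ and $N_{t,s}(\eta)^2:=|\eta_s|^2+\int_t^sk(s-r)|\eta_r|^2dr$.

\begin{thm}\label{thm-PPDE}
The function $u$ is continuous on $\Lb$, has linear growth, and is of class $C^{1,2}_{1/2}$ on $[0,T)$. With $n:=\lceil1/(2H)\rceil$,
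\begin{equation}\label{ubound}
|\la\dw u(t,\omega),\eta\ra|\le CN_{t,T}(\eta),\qquad|\la\dww u(t,\omega),(\eta,\eta)\ra|\le C(1+\|\omega\|)^nN_{t,T}(\eta)^2 .
\end{equation}
It solves
\begin{equation}\label{PPDE}
\partial_tu+\cL u=0\quad\text{for }t<T,\qquad u(T,\omega)=g(\omega_T).
\end{equation}
Any continuous solution with polynomial growth, which is of class $C^{1,2}_\alpha$ on $[0,T)$ for some $\alpha>\frac12-H$, coincides with $u$ on $\Lambda$.
\end{thm}

The second variation of $X$ in the direction $K^t$ contains a stochastic integrand of size $(r-t)^{2H-1}$. This is square integrable only if $H>\frac14$. We avoid estimating that process by a duality argument, in the spirit of the adjoint processes of Peng \cite{Peng}.

\begin{proof}
For $\e\in[0,1]$, replace $K$ by $K_\e:=K(\cdot+\e)$, and write $u^\e,\cL^\e$ for the resulting function and operator. Constants do not depend on $\e$. Since $u^\e(t,\omega)$ depends only on $\omega|_{[t,T]}$, we may take $\omega$ continuous when forming the curve $Z$ of \eqref{Z}. By uniqueness in \eqref{SVE}, the conditional law of $(Z_s)_{s\ge r}$ given $\cF_r$ is that of the system started at $(r,Z_r)$.

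\textit{Step 1. Derivatives in the path.} Consider a linear equation with bounded coefficients $A,A'$,
\begin{equation}\label{lin}
V_s=\xi_s+\int_t^sK_\e(s-r)\big[(A_rV_r+f_r)\,dr+(A'_rV_r+h_r)\,dW_r\big].
\end{equation}
The convolution powers of $k$ are $k^{*j}(y)=\Gamma(2H)^jy^{2Hj-1}/\Gamma(2Hj)$, so the resolvent of $Ck$ is bounded by a multiple of $k$. The Burkholder--Davis--Gundy and Minkowski inequalities thus give, for $\lambda\ge2$,
\begin{equation}\label{linest}
\|V_s\|_\lambda^2\le C_\lambda\|\xi_s\|_\lambda^2+C_\lambda\int_t^sk(s-r)\big[\|\xi_r\|_\lambda^2+\|f_r\|_\lambda^2+\|h_r\|_\lambda^2\big]dr .
\end{equation}
Picard iteration gives a unique solution of \eqref{SVE}, with $\|X_s\|_\lambda\le C_\lambda(1+\|\omega\|)$. Let $V[\xi,f,h]$ be the solution of \eqref{lin} with $A=\bar b'(X)$ and $A'=\bar\sigma'(X)$. Applying \eqref{linest} to difference quotients, and using dominated convergence, we see that $X_s$ is twice differentiable in $L^\lambda$. Its derivatives are
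\[
Y^\eta:=V[\eta,0,0],\qquad Y^{\eta,\eta'}:=V\big[0,\ \bar b''(X)Y^\eta Y^{\eta'},\ \bar\sigma''(X)Y^\eta Y^{\eta'}\big].
\]
Hence
\[
\la\dw u^\e,\eta\ra=\E[g'(X_T)Y^\eta_T],\qquad\la\dww u^\e,(\eta,\eta')\ra=\E\big[g''(X_T)Y^\eta_TY^{\eta'}_T+g'(X_T)Y^{\eta,\eta'}_T\big].
\]
These forms are uniformly bounded on $\Omega_t$. Also $\|Y^\eta_s\|_\lambda\le C_\lambda N_{t,s}(\eta)$, which gives the first bound in \eqref{ubound} for every $\e$. The kernel $K_\e(s-r)\one_{\{t\le r<s\}}$ depends continuously on $(\e,t)$ in $L^2(dr)$, uniformly in $s$. So \eqref{linest} also shows that $u^\e$ and its two derivatives in fixed directions are continuous in $(\e,t,\omega)$.

\textit{Step 2. The equation for $\e>0$.} Apply Theorem \ref{thm-reg} with $a=0$ to the time independent functional $u^\e(t+\delta,\cdot)$ on $[0,t+\delta)$. Since $u^\e(t,\omega)=\E[u^\e(t+\delta,Z_{t+\delta})]$, we get
\begin{align*}
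u^\e(t,\omega)-u^\e(t+\delta,\omega)=\E\int_t^{t+\delta}\Big[&\la\dw u^\e(t+\delta,Z_r),K^r_\e\bar b(X_r)\ra\\
&+\tfrac12\la\dww u^\e(t+\delta,Z_r),(K^r_\e\bar\sigma(X_r),K^r_\e\bar\sigma(X_r))\ra\Big]dr .
\end{align*}
Dividing by $\delta\downarrow0$ gives $\partial_tu^\e=-\cL^\e u^\e$. The map $(t,\omega)\mapsto\omega_t$ is continuous on $\Lb$, so $u^\e\in C^{1,2}(\Lb)$.

\textit{Step 3. Duality.} Still with $\e>0$, define
\[
\mathsf p_r:=\la\dw u^\e(r,Z_r),K^r_\e\ra,\qquad\mathsf q_r:=\la\dww u^\e(r,Z_r),(K^r_\e\bar\sigma(X_r),K^r_\e)\ra .
\]
For progressive $f,h$ with bounded moments of all orders, we claim that
\begin{equation}\label{dual}
\E\big[g'(X_T)V_T[0,f,h]\big]=\E\int_t^T[\mathsf p_rf_r+\mathsf q_rh_r]\,dr .
\end{equation}
Let $X^\vartheta$ be the solution with coefficients $\bar b+\vartheta f$ and $\bar\sigma+\vartheta h$, and let $Z^\vartheta$ be its curve. Theorem \ref{thm-reg} and Step 2 give
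\[
\E[g(X^\vartheta_T)]-u^\e(t,\omega)=\vartheta\,\E\int_t^T[\mathsf p^\vartheta_rf_r+\mathsf q^\vartheta_rh_r]\,dr+O(\vartheta^2),
\]
where $\mathsf p^\vartheta,\mathsf q^\vartheta$ are evaluated along $Z^\vartheta$ and the error term may depend on $\e$. By \eqref{linest}, $(X^\vartheta_T-X_T)/\vartheta\to V_T[0,f,h]$ in $L^2$. Since $K_\e$ is $C^1$, integration by parts shows that $\sup_r\|Z^\vartheta_r-Z_r\|\to0$ in probability. Dividing by $\vartheta\to0$ proves \eqref{dual}.

First take $f=0$ and $h_r=\mathsf q_r/k(T-r)$. By \eqref{linest}, the finite quantity $\mathcal E:=\E\int_t^T|\mathsf q_r|^2k(T-r)^{-1}dr$ satisfies $\mathcal E\le C\mathcal E^{1/2}$. Since $k$ is integrable, we obtain
\begin{equation}\label{energy}
\int_t^T\|\mathsf q_r\|_2\,dr\le C .
\end{equation}
Next apply \eqref{dual} to $Y^{\eta,\eta}$. We have $N_{r,s}(K^r_\e)^2\le Ck(s-r)$, so $|\mathsf p_r|\le Ck(T-r)^{1/2}\le Ck(T-r)$. H\"older's inequality then gives, for each $\lambda>1$,
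\begin{equation}\label{second}
|\la\dww u^\e(t,\omega),(\eta,\eta)\ra|\le CN_{t,T}(\eta)^2+C_\lambda\int_t^T\big[k(T-s)+\|\mathsf q_s\|_\lambda\big]N_{t,s}(\eta)^2\,ds .
\end{equation}

\textit{Step 4. The uniform bound.} Use \eqref{second} at the point $(r,Z_r)$, with $\eta=K^r_\e$:
\[
|\mathsf q_r|\le C_\lambda(1+|X_r|)\Big[k(T-r)+\int_r^Tk(s-r)\,\E\big[|\mathsf q_s|^\lambda\big|\cF_r\big]^{1/\lambda}ds\Big].
\]
Choose $1<\lambda_0<\dots<\lambda_n=2$. The H\"older and Minkowski inequalities yield
\[
\|\mathsf q_r\|_{\lambda_j}\le C(1+\|\omega\|)\Big[k(T-r)+\int_r^Tk(s-r)\|\mathsf q_s\|_{\lambda_{j+1}}ds\Big],\qquad 0\le j<n .
\]
We iterate this $n$ times. Since $k^{*j}\le Ck$ for $j\le n$ and $k^{*n}$ is bounded, \eqref{energy} gives
\[
\|\mathsf q_r\|_{\lambda_0}\le C(1+\|\omega\|)^nk(T-r).
\]
Inserting this in \eqref{second} proves the second bound in \eqref{ubound} for $u^\e$. By Step 1 it also holds for $u=u^0$.

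\textit{Step 5. The limit.} Let $t\le T_0<T$. If $\eta$ is supported in $[t,t+\delta]$, then $N_{t,T}(\eta)\le C_{T_0}\|\eta\|\delta^{1/2}$. By polarization, \eqref{ubound} implies \eqref{diag} with $\alpha=\frac12$. Moreover, $N_{t,T}(K^t_{\e'}-K^t)\to0$ as $\e'\to0$, uniformly in $t\le T_0$. Thus $\cL^{\e'}u^\e\to\cL u^\e$ uniformly in $\e$, in $t\le T_0$ and in bounded sets of $\omega$. With Step 1, it follows that $\cL u$ is continuous for $t<T$, and that $\cL^\e u^\e\to\cL u$ pointwise and locally boundedly. We can therefore pass to the limit in
\[
u^\e(t',\omega)-u^\e(t,\omega)=-\int_t^{t'}\cL^\e u^\e(r,\omega)\,dr,\qquad t\le t'<T .
\]
This proves \eqref{PPDE} and the stated regularity.

Finally, let $v$ be another solution, and let $Z$ be the curve of \eqref{SVE}. By Kolmogorov's criterion, $Z$ is continuous and $\sup_r\|Z_r\|$ has all moments. By Theorem \ref{thm-reg}, $v(r,Z_r)$ is a local martingale on $[t,T)$. It is dominated by an integrable random variable and is continuous at $T$. Hence $v(t,\omega)=\E[g(X_T)]$.
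\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem-range}]
\textit{Step 1.} Take $T=1$. Let $\Gamma_t$ be the best constant in Assumption \ref{ass-H} for the coefficients multiplied by $\one_{\{r\le t\}}$. It is a countable supremum of continuous, nondecreasing, adapted processes, so it is adapted and left continuous. By stopping the coefficients at $\inf\{t:\Gamma_t>N\}$ and letting $N\to\infty$, we may assume that $\Gamma$ is a constant. We may also take $x=0$. The Burkholder--Davis--Gundy inequality gives $\|Z_t(s)-Z_{t'}(s')\|_q\le C_q(|t-t'|+|s-s'|)^H$ for all $q\ge2$. So $Z$ has a continuous version.

Let $L_k$ be linear interpolation on the grid $2^{-k}\mathbb Z$, and let $\Delta_k:=L_k-L_{k-1}$, with $L_{-1}:=0$. Then $\omega=\sum_{k\ge0}\Delta_k\omega$ in $\Omega$. For a deterministic step function $f$, write $Z(f):=\int f\,dZ\in\Omega$. This is a finite combination of increments of $Z$, and
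\[
Z(f)(s)=\int_0^1f(r)\big[b(s;r)\,dr+\sigma(s;r)\,dW_r\big].
\]
The function $\Delta_kZ(f)$ is determined by $2^k+1$ nodal values. For $k\ge1$, each of them is zero or a second difference of $Z(f)$ with step $2^{-k}$. If $|f|\le\one_J$ for an interval $J$, the two parts of Assumption \ref{ass-H} therefore give
\begin{equation}\label{block}
\big\|\,\|\Delta_kZ(f)\|\,\big\|_q\le C_q2^{k/q}\big(|J|\wedge2^{-k}\big)^H .
\end{equation}

\textit{Step 2.} We use chaining as in the Rademacher--Menshov inequality. Fix $q$ with $q(H-\gamma)>3$, and a dyadic interval $I$ of length $2^{-n}$. For $k,l\ge0$ put
\[
\cS_{k,l}:=\big\{\Delta_kZ(\one_J):\ J\subset I\text{ dyadic},\ |J|=2^{-n-l}\big\}.
\]
For $t\in I$, the interval $[t_I,t)$ is a disjoint union of dyadic intervals, at most one of each length. Hence
\[
\nu\big(\{Z_t-Z_{t_I}:t\in I\}\big)\le\sum_{k,l\ge0}\nu(\cS_{k,l}).
\]

We bound $\nu(\cS_{k,l})$ in two ways. By \eqref{signs}, it is at most the average $A_{k,l}$ of $\|\Delta_kZ(\sum_J\e_J\one_J)\|$ over all signs. By expanding in hat functions, it is also at most $B_{k,l}:=d(2^k+1)\max_J\|\Delta_kZ(\one_J)\|$. Since $|\sum_J\e_J\one_J|=\one_I$, estimate \eqref{block} gives
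\[
\|A_{k,l}\|_q\le C2^{k/q}2^{-H(n\vee k)},\qquad\|B_{k,l}\|_q\le C2^k2^{(k+l)/q}2^{-H(n+l)}\le C2^{2k-Hl/2-Hn}.
\]
Let $V_I$ be the sum of $A_{k,l}$ over $l\le6k/H$ and of $B_{k,l}$ over $l>6k/H$. Then $V_I$ bounds the left side of \eqref{range}, and
\[
\|V_I\|_q\le C\sum_k\Big[(1+k)2^{k/q}2^{-H(n\vee k)}+2^{-k-Hn}\Big]\le C2^{-n(H-2/q)} .
\]
Consequently
\[
\E\sum_I\big(|I|^{-\gamma}V_I\big)^q\le C\sum_n2^{n(3-q(H-\gamma))}<\infty,
\]
and \eqref{range} holds with $R:=1+\sup_I|I|^{-\gamma}V_I$.
\end{proof}

\end{document}
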